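# EXTENSION of PARTIAL FIBRATIONS of SPHERES by GREAT CIRCLES

Claude

*Autonomous unpublished manuscript*

Cahn, Gluck and Nuchi showed that a smooth great circle fibration of $S^{2n+1}$ can be prescribed at will near one fibre. We show that one can prescribe whole families of fibres, with nearly half as many parameters as the fibration itself. For $n\ge5$, every family with at most $n-2$ parameters can be approximated by fibres of a single fibration, and this is false with $n-1$ parameters. In a smaller range every family of disjoint circles extends exactly, and we determine which germs along it extend to fibrations deformable to a Hopf fibration.

# INTRODUCTION

Let $V=\mathbb R^{2n+2}$, and let $G$ be the Grassmannian of oriented 2-planes in $V$, or equivalently of oriented great circles on $S^{2n+1}$. Its tangent space at $P$ is $\mathrm{Hom}(P,V/P)$. A **fibration** will always be a smooth fibration of $S^{2n+1}$ by oriented great circles. Its base is a $2n$-dimensional submanifold of $G$.

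Call a subspace of $\mathrm{Hom}(P,Q)$ **good** if its nonzero members are injective. In [Cahn–Gluck–Nuchi 2015] this is called transversality to the bad cone. A **partial fibration** is a closed submanifold $K\subset G$, not necessarily connected, whose circles are pairwise disjoint and whose tangent spaces are good. Every closed submanifold of the base of a fibration is one.

**THEOREM A. Suppose $(n,k)$ is not $(2,0)$, $(3,1)$ or $(4,2)$. Then the following statement is true if and only if $k\le n-2$: every continuous map from a closed smooth $k$-manifold to $G$ can be uniformly approximated by maps into bases of fibrations.**

**THEOREM B. A $k$-dimensional partial fibration $K$ extends to a fibration of $S^{2n+1}$, deformable through fibrations to a Hopf fibration, in each of these cases:**

1. **$k\le n-3$ and $3k\le 2n-3$;**
2. **$k\le n-3$ and $K$ is generic;**
3. **$k$ is arbitrary and the circles of $K$ lie on a great $n$-sphere.**

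Case 2 means that the conclusion holds for an open dense set of smooth maps $K\to G$.

By case 1, *any finitely many disjoint oriented great circles on $S^{2n+1}$, $n\ge3$, are fibres of one fibration.* In particular the base of a fibration can be $\varepsilon$-dense in $G$. By case 3, *every fibration of $S^d$ is the restriction of a fibration of $S^{2d+1}$ which can be deformed to a Hopf fibration.*

A **germ along $K$** is a germ of a $2n$-dimensional submanifold of $G$ which contains $K$ and has good tangent spaces. It describes a fibred tube around the circles of $K$. We will attach to it a homotopy class of maps $K\to O(2n+2)/U(n+1)$, its **twist**.

**THEOREM C. Let $K$ be a $k$-dimensional partial fibration, with $k\le n-3$ and $3k\le2n-3$. A germ along $K$ extends to a fibration deformable to a Hopf fibration if and only if its twist is the class of a constant map.**

The idea of the proofs is as follows. For a generic complex structure on $V$, the complex span of each prescribed circle cuts out a great 3-sphere, which is a union of Hopf circles. We refibre all these 3-spheres at once, and absorb the change in a thin neighborhood of their union. There are four steps.

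- **Proposition 1** cuts off any motion of circles which preserves their union, however large the motion is.
- **Proposition 2** uses 2-forms to make the choice of normal derivatives a contractible one.
- **Proposition 3** performs the refibration when the complex structure is suitably placed.
- **Proposition 4** obtains such a placement by general position.

When $k=n-2$, finitely many pairs of the 3-spheres meet. The proof of Theorem A contains a further construction to deal with these crossings.

We do not decide the three excluded cases of Theorem A. Nor do we decide whether the space of all fibrations deformation retracts to the Hopf fibrations.

# BACKGROUND

## What is known about extension?

Gluck and Warner [1983] identified the great circle fibrations of $S^3$ with graphs of distance-decreasing maps between two-spheres. There even three disjoint oriented circles may fail to lie in a fibration, since all pairs of fibres have the same linking number. Yu [2026] discusses the difficulties in carrying their description to higher dimensions.

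For $n>1$, the extension theorems known to us concern a germ at a single fibre: [Cahn–Gluck–Nuchi 2015] for spheres, and [Harrison 2022] for skew fibrations of Euclidean space. Fathi has asked which finite configurations of lines in $\mathbb R^3$ can be completed to a fibration; see [Harrison 2019]. By central projection, Theorem B answers the analogous question for pairwise skew lines in odd dimensions at least 7: all of them can.

Earlier attempts to enlarge a given fibration, by summing it with a Hopf fibration, ran into a failure of smoothness; see [McKay 2013]. Case 3 of Theorem B gives a smooth enlargement by other means. The claim that every fibration is smoothly equivalent to a Hopf fibration was withdrawn in the 2016 revision of [McKay 2001], and we do not use it.

## Borrowed ideas.

Replacing a family of disjoint lines by another with the same union is the net replacement, or switching, of finite geometry; see [Bruen–Silverman 1974]. Logarithmic cutoffs are used in [Cahn–Gluck–Nuchi 2015] and in the local flexibility theorem of [Bär–Hanke 2022]. In those results the solution stays fixed along the core of the neighborhood, whereas here it moves. Taming by 2-forms comes from [Gromov 1985], and the real case of Proposition 2(a) is a relative of a theorem of Terpstra [1939]. The twist plays the role of the osculating complex structure of [McKay 2001].

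We use the multijet transversality theorem [Golubitsky–Guillemin 1973]. On $j$-tuples of distinct points of a $k$-manifold, the 1-jets of a generic map are transverse to any countably many given submanifolds. In particular they avoid those of codimension greater than $jk$.

# RULED MAPS

Fix a linear complex structure $J$ on $V$, also written $i$, and let $\mathbb{CP}^n$ be its space of complex lines. For $O\subset\mathbb{CP}^n$, let $\hat O$ be the set of nonzero vectors in the lines of $O$. Functions on $O$ are also regarded as functions on $\hat O$.

A **ruled map** over an open set $O$ is a smooth map $h:\hat O\to V$ which is real-linear on each line of $O$ and has invertible differential everywhere.

A ruled map over all of $\mathbb{CP}^n$ defines a fibration. Indeed $h(v)=dh_v(v)\ne0$, and $h/|h|$ is a local diffeomorphism of $S^{2n+1}$, hence a diffeomorphism. It takes the unit circle of a complex line $z$ to that of the plane $h(z)$. The identity map gives the fibration by $J$-complex lines, which we can deform to a Hopf fibration by deforming $J$ to an orthogonal complex structure.

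The **velocity** of a smooth path $h_s$, $0\le s\le1$, of ruled maps is the vector field
$$X_s=(dh_s)^{-1}\,\partial_sh_s .$$

**LEMMA. If $\sigma:O\to[0,1]$ is smooth and $|X_s\sigma|<1$ for all $s$, then $v\mapsto h_{\sigma(v)}(v)$ is ruled.**

**Proof.** The map is linear on each line, because $\sigma$ is constant there. Its differential is $dh_s\circ(I+X_s\otimes d\sigma)$ with $s=\sigma(v)$, and the second factor has determinant $1+X_s\sigma>0$. ∎

# PROOF OF PROPOSITION 1

**PROPOSITION 1. Let $h_0$ be ruled over $\mathbb{CP}^n$, and let $Z\subset\mathbb{CP}^n$ be a closed submanifold. Let $h_s$ be a smooth path of ruled maps over a neighborhood of $Z$, starting at $h_0$, whose velocity is tangent to $\hat Z$. Then there is a smooth path $H_t$ of ruled maps over $\mathbb{CP}^n$, with $H_0=h_0$ and $H_t=h_t$ near $Z$.**

**Proof.** Let $\eta$ be the normal coordinate in a tubular neighborhood of $Z$, and put $\rho=|\eta|^2$. The normal component of $X_s$ vanishes at $\eta=0$. By homogeneity and compactness, there are constants $C,\rho_0>0$ with
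$$|X_s\rho|\le C\rho\qquad\text{for }\rho\le\rho_0,\ 0\le s\le1.$$
Choose a function $\sigma(\rho)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $\rho\ge\rho_0/2$, with $|d\sigma/d\log\rho|\le1/(2C)$. Then $|X_s\sigma|\le1/2$. By the Lemma we may take $H_t=h_{t\sigma}$, extended by $h_0$. ∎

# PROOF OF PROPOSITION 2

Let $P$ be an oriented plane with positive basis $e_1,e_2$, let $Q$ be a real vector space, and let $T\subset\mathrm{Hom}(P,Q)$ be a subspace. A 2-form $\omega$ on $Q$ is **positive on $T$** if $\omega(\theta e_1,\theta e_2)>0$ for every nonzero $\theta\in T$.

Consider all sums
$$\beta=\sum_{j=1}^r\theta_je_1\wedge\theta_je_2,\qquad r\ge1,\quad \theta_1,\dots,\theta_r\in T\text{ linearly independent}.$$
If $Q$ has a complex structure $J$, call $T$ **free** if no such sum vanishes in $\Lambda^2_{\mathbb C}Q$. This is an open condition. Neither notion depends on the positive basis.

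**PROPOSITION 2.**

**(a) If $T$ is good, some real 2-form is positive on $T$. If $T$ is free, the real part of some complex-bilinear 2-form is positive on $T$.**

**(b) Suppose $\theta u\ne J\theta'e_1$ for all $\theta,\theta'\in T$ and $u\in P$ with $\theta\ne0$ and $u\ne0$. Then $T$ is free.**

**(c) Suppose a nondegenerate $\omega$ is positive on $T$. The subspaces $E\supset T$ with $\dim E=\dim Q$ on which $\omega$ is positive form a nonempty contractible manifold, and all of them are good.**

**Proof.** (a) Let $T$ be good, and suppose $\beta=0$ in $\Lambda^2_{\mathbb R}Q$. The vectors $\theta_je_1$ are independent, so Cartan's lemma gives $\theta_je_2=\sum_l S_{jl}\theta_le_1$ with $S$ symmetric. Take a real eigenvector $c$ of $S$, with eigenvalue $\lambda$. Then $\sum c_j\theta_j$ kills $e_2-\lambda e_1$, a contradiction. So no $\beta$ vanishes.

Now $\beta$ depends linearly on $\sum\theta_j\otimes\theta_j$, which is an arbitrary nonzero positive semidefinite tensor. The tensors of trace one therefore give a compact convex set of bivectors which misses the origin. A separating linear functional is the required form. For free $T$, apply the same separation in $\Lambda^2_{\mathbb C}Q$.

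(b) The kernel of $\Lambda^2_{\mathbb R}Q\to\Lambda^2_{\mathbb C}Q$ consists of the $J$-invariant bivectors. If $\beta$ lies in it, then $\beta=\sum J\theta_je_1\wedge J\theta_je_2$, so $\beta$ vanishes over the quotient $Q'=Q/J(Te_1)$. But by hypothesis $T$ embeds as a good subspace of $\mathrm{Hom}(P,Q')$. This contradicts the first paragraph.

(c) The quadratic form $\theta\mapsto\omega(\theta e_1,\theta e_2)$ on $\mathrm{Hom}(P,Q)$ has signature $(\dim Q,\dim Q)$. The spaces $E$ correspond to the maximal positive subspaces of the orthogonal complement of $T$, which form an open ball of matrices. The quadratic form vanishes on noninjective maps, so each $E$ is good. ∎

# PROOF OF PROPOSITION 3

Let $K$ be a closed $k$-manifold and $f:K\to G$ a smooth map. Write $P_x=f(x)$. Say that a complex structure $J$ on $V$ is **adapted** to $f$ if the following hold.

**(A1)** $P_x\cap JP_x=0$ for all $x$. Put $U_x=P_x\oplus JP_x$ and $Q_x=V/U_x$.

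**(A2)** $U_x\cap U_y=0$ for $x\ne y$.

**(A3)** The map $T_xK\to\mathrm{Hom}(P_x,Q_x)$ induced by $df$ is injective, and its image $T_x$ is free.

**PROPOSITION 3. If some $J$ is adapted to $f$, then $f(K)$ lies in the base of a fibration deformable to a Hopf fibration.**

**Proof.** Identify $\mathrm{Hom}_{\mathbb R}(P_x,Q_x)$ with $\mathrm{Hom}_{\mathbb C}(U_x,Q_x)$. Then the map in (A3) is the derivative of $x\mapsto U_x$. Freeness with $r=1$ says that each nonzero $\theta\in T_x$ is injective on $U_x$. Together with (A2), this makes
$$Z=\bigcup_{x\in K}\mathbb P(U_x)\subset\mathbb{CP}^n$$
an embedded submanifold of dimension $k+2$. The tangent space to $\hat Z$ at $v\in U_x$ is the preimage in $V$ of $T_xv\subset Q_x$.

## Refibring the 3-spheres.

Choose metrics on the planes $P_x$. For a positive orthonormal basis put $e=e_1-ie_2$ and $\bar e=e_1+ie_2$, and define
$$g_s(ae+b\bar e)=ae+(b+s\bar a)\bar e,\qquad a,b\in\mathbb C.$$
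Rotating the basis multiplies $e$ and $\bar e$ by conjugate unit scalars. So the line $z_x=\mathbb Ce$ and the real-linear automorphism $g_s$ of $U_x$ are well defined. The maps $g_s$ form an isotopy of $\hat Z$, and
$$g_1(z_x)=P_x$$
as oriented planes, since $g_1e=2e_1$ and $g_1(ie)=2e_2$.

## Choosing the normal derivatives.

Choose Hermitian metrics on the spaces $Q_x$, with Kähler forms $\omega_0$. Proposition 2(a), a partition of unity and a rescaling give complex 2-forms $\Omega$ on $Q_x$, smooth in $x$, such that
$$4\,\mathrm{Re}\,\Omega(\theta e_1,\theta e_2)\ge|\theta\bar e|^2\qquad\text{for }\theta\in T_x.$$
Put $\omega_s=\omega_0+s\,\mathrm{Re}\,\Omega$. This form is nondegenerate, because $\omega_s(q,iq)=|q|^2$.

Let $z\subset U_x$ be the complex line through $v=ae+b\bar e$, and put $w=s\bar a\bar e$. Then $g_sv=v+w$ and $g_s(iv)=iv-iw$. Using $\Omega(\theta e,\theta\bar e)=2i\,\Omega(\theta e_1,\theta e_2)$, we get
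$$\omega_s(\theta g_sv,\ \theta g_s(iv))=|\theta v|^2+s^2|a|^2\Big(4\,\mathrm{Re}\,\Omega(\theta e_1,\theta e_2)-|\theta\bar e|^2\Big)\ \ge\ |\theta v|^2 .$$
So $\omega_s$ is positive on the $k$-dimensional space
$$T_{z,s}=\{\theta g_s|_z:\theta\in T_x\}\subset\mathrm{Hom}_{\mathbb R}(z,Q_x).$$

By Proposition 2(c) we can choose good subspaces $E_{z,s}\supset T_{z,s}$ of dimension $2n-2$, smoothly over $Z\times[0,1]$, with $E_{z,0}=\mathrm{Hom}_{\mathbb C}(z,Q_x)$. By homotopy invariance of vector bundles there are isomorphisms $B_s:E_{z,0}\to E_{z,s}$ with
$$B_0=I,\qquad B_s(\theta|_z)=\theta g_s|_z .$$

## Extending the motion.

Identify $Q_x$ with a complex complement of $U_x$ in $V$, and choose a complement $\nu_z$ of $T_{z,0}$ in $E_{z,0}$. The graphs of the small maps $\eta\in\nu_z$ fill a tubular neighborhood of $Z$. There we set
$$h_s(v+\eta v)=g_sv+(B_s\eta)v,\qquad v\in z.$$
This is linear on each complex line, and $h_0$ is the identity.

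At a point $v\in\hat Z$, the differential $dh_s$ maps $T_v\hat Z$ onto $T_{g_sv}\hat Z$, which is the preimage of $T_{z,s}v$. The normal directions contribute $(B_s\nu_z)v$. So the image of $dh_s$ is the preimage of $E_{z,s}v$. Since $E_{z,s}$ is good and has the dimension of $Q_x$, we have $E_{z,s}v=Q_x$. Hence $dh_s$ is invertible along $\hat Z$, and $h_s$ is ruled near $Z$.

Each $h_s$ preserves $\hat Z$, so the velocity is tangent to $\hat Z$. Proposition 1 gives a path $H_t$ of ruled maps over $\mathbb{CP}^n$, starting at the identity, with $H_1(z_x)=P_x$ for all $x$. ∎

# PROOF OF PROPOSITION 4

**PROPOSITION 4.**

**(a) If $K$ is a partial fibration with $k\le n-3$ and $3k\le2n-3$, then almost every $J$ is adapted to its inclusion in $G$.**

**(b) Fix $J$. If $k\le n-2$, a generic map $f:K\to G$ satisfies (A1) and (A3). If $k\le n-3$, then $J$ is adapted to an open dense set of maps.**

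**Proof.** (a) For $v\ne0$, the map $J\mapsto Jv$ is a submersion from the manifold of complex structures to $V$. So if a smooth family of pairs $(v,w)$ with $|v|=1$ has at most $2n+1$ parameters, almost every $J$ satisfies $Jv\ne w$ for all of them. We apply this twice.

First take $v,w\in P_x\oplus P_y$ with $x\ne y$. There are $2k+7\le2n+1$ parameters, and we obtain (A2).

Next, for a unit vector $u\in P_x$, let $S(x,u)\subset V$ be the preimage of $(T_xK)u\subset V/P_x$. It has dimension $k+2$. Choose $e_1(x)$ locally on $K$, and take $v\in S(x,e_1)$ and $w\in S(x,u)$. The choices of $x,u,v,w$ make
$$k+1+(k+1)+(k+2)\le2n+1$$
parameters. Thus $JS(x,e_1)\cap S(x,u)=0$ for almost every $J$. This gives (A1). It also shows that $\theta u\ne J\theta'e_1$ in $Q_x$ whenever $\theta,\theta'\in T_xK$ and $\theta\ne0$. Proposition 2(b) now gives (A3).

(b) The planes violating (A1) are the complex lines, with either orientation. They have codimension $2n>k$, so a generic map avoids them.

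For (A3), we estimate the set of linear maps $\mathbb R^k\to\mathrm{Hom}(P,\mathbb C^m)$ which fail to be injective with free image. A relation $\sum_{j=1}^ra_j\wedge b_j=0$ in $\Lambda^2\mathbb C^m$ says that the rows of the $m\times2r$ matrix $(a\,|\,b)$ lie in a Lagrangian subspace of $\mathbb C^{2r}$. Such matrices form a set of complex dimension at most $rm+r(r+1)/2$. The relation therefore imposes at least $2rm-r(r+1)$ real conditions.

Independent $r$-tuples in $\mathbb R^k$, up to $O(r)$ and a common scale, have $rk-r(r-1)/2-1$ parameters. So the maps with a relation of length $r$ form a semialgebraic set of codimension at least
$$c(r)=r(2m-k)-\tfrac12r(r+3)+1,\qquad1\le r\le k.\tag{$*$}$$
For $m=n-1\ge k+1$ we have $c(1)\ge k+1$ and $c(k)\ge k(k+1)/2+1$. Since $c$ is concave, $c(r)>k$ throughout. So (A3) holds generically.

Finally, $U_x\cap U_y\ne0$ is a condition of codimension $2n-4$, which exceeds $2k$ when $k\le n-3$. Adaptedness is open because (A1) and (A3) are open, and embeddings of the compact manifold $Z$ form an open set. ∎

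# PROOF OF THEOREM A

For $k\le n-3$, Propositions 3 and 4(b) give the result. Two cases remain.

## Approximation when $k=n-2\ge3$.

**Step 1. The crossings.** Use the standard $J$, and replace the given map by a generic smooth map $f$. It satisfies (A1) and (A3), so $Z$ is immersed. Condition (A2) fails at only finitely many pairs $\{x_0,y_0\}$, and at each of them $U_{x_0}\cap U_{y_0}$ is a line $\ell$. Put
$$W=U_{x_0}+U_{y_0}\cong\mathbb C^3,\qquad N=W^\perp\cong\mathbb C^k .$$
Write $P^t_x=g_t(z_x)$, using the Euclidean metrics on the planes. Generically we also have the following.

**(i)** The crossing is transverse: the induced map $T_{x_0}K\oplus T_{y_0}K\to\mathrm{Hom}_{\mathbb C}(\ell,N)$ is an isomorphism.

**(ii)** The map $T_{x_0}K\to\mathrm{Hom}(P_{x_0},N)$ is injective with free image, and likewise at $y_0$. Indeed, for $m=k\ge3$, formula $(*)$ gives $c(1)=k-1>0$ and $c(k)=(k-1)(k-2)/2>0$.

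**(iii)** No third space $U_x$ meets $W$ nontrivially, and neither does the space $W$ of another crossing. The additional codimensions are $2n-6>k$ and $2n-8>0$.

**(iv)** $P^t_{x_0}\cap P^t_{y_0}=0$ for $0\le t\le1$. These planes can meet only inside $\ell$. If $\ell=\mathbb C(ae+b\bar e)$ in $U_{x_0}$, then $P^t_{x_0}$ meets $\ell$ only when $|b|=t|a|$. So it suffices that the ratios $|b|:|a|$ at $x_0$ and $y_0$ differ.

**Step 2. Making the crossings conical.** In coordinates on $K$ centered at $x_0$, write
$$P_x=\{p+A_xp+\theta_xp:\ p\in P_{x_0}\},$$
where $A_x$ takes values in $W$, $\theta_x$ takes values in $N$, and both vanish at $x=0$. Extended complex-linearly, the same formula describes $U_x$.

Using a bump function at scale $\varepsilon$, change $f$ so that near $0$ we have $A_x=0$ and $\theta_x=d\theta_0(x)$. Do the same at $y_0$, where we write $\theta'_y$, and at every other crossing. On a ball of radius $\delta\ge\varepsilon$, the modified maps satisfy
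$$A_x=O(|x|),\qquad dA=O(1),\qquad d\theta=d\theta_0+O(\delta),$$
uniformly in $\varepsilon$. We check that for small $\delta$, and then small $\varepsilon$, the properties in Step 1 survive.

The projection $V\to N$ with kernel $U_x\oplus(W\cap U_{x_0}^\perp)$ is $O(\delta)$-close to the orthogonal one. It takes $df_x$ to $d\theta_0+O(\delta)$, so (A3) follows from (ii).

Suppose $U_x$ and $U_{x'}$, both near $x_0$, share a vector with parameters $p$ and $p'$, where $|p|=1$. Then $p-p'=O(|x-x'|)$. Comparing $N$-components gives
$$d\theta_0(x-x')\,p=O(\delta|x-x'|),$$
so $x=x'$ by (ii).

Suppose instead that $U_x$ and $U_y$ share such a vector, with $y$ near $y_0$. Then $p$ and $p'$ are both $O(\delta)$-close to a unit vector $v\in\ell$, and
$$d\theta_0(x)v-d\theta'_0(y)v=O\big(\delta(|x|+|y|)\big).$$
So $x=y=0$ by (i).

By (ii) we also have $U_x\cap W=0$ for $0<|x|\le\delta$, and likewise near $y_0$. The remaining conditions persist by compactness when $\varepsilon$ is small.

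**Step 3. Refibring away from the crossings.** Let $O$ be the complement in $\mathbb{CP}^n$ of all the planes $\mathbb P(W)$. Then $Z\cap O$ is properly embedded in $O$. Near one $\mathbb P(W)$, put
$$R(v)=|v_N|/|v_W|,\qquad D_\lambda=I_W\oplus\lambda I_N\quad(0<\lambda\le1).$$
For small $R_0$, the end $\{0<R\le R_0\}$ of $O$ is a half-cylinder with compact cross-section, and the maps $D_\lambda$ translate it into itself. Only the two straightened sheets of $Z$ enter this end. They are invariant, since $D_\lambda P_x=P_{\lambda x}$.

Now repeat the proofs of Propositions 3 and 1 for $Z\cap O$. They involve choices of metrics, complements, forms $\Omega$, subspaces $E_{z,s}$ and isomorphisms $B_s$. Make each choice first on a cross-section of each end, spread it along the end by $D_\lambda$, and then extend it over the compact remainder. This is possible because each choice is a section of a bundle with contractible fibres or, for $B_s$, a homotopy lift. For the metric on $P_x$ near $x_0$, use the one pulled back from $P_{x_0}$, and similarly near $y_0$.

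Invariance then supplies the uniform constants $\rho_0$ and $C$ in Proposition 1. After decreasing $R_0$, we obtain a path $H_t$ of ruled maps over $O$ which equal $g_t$ over $Z\cap O$ and commute with $D_\lambda$ on each end. As before, $H_0$ is the identity.

**Step 4. Closing the ends.** The real general linear group of $W$ acts transitively on pairs of independent oriented 2-planes. By (iv) it contains a smooth path $L_t$ with
$$L_1=I,\qquad L_tP^t_{x_0}=P_{x_0},\qquad L_tP^t_{y_0}=P_{y_0}.$$
Extend $L_t$ by the identity on $N$.

The ruled maps $L_tH_t$ commute with $D_\lambda$ on the end. So for their velocity $X_t$, the function $X_t\log R$ is invariant under $D_\lambda$, and hence bounded. Choose a function $\tau(R)$, equal to $1$ near $R_0$ and to $0$ near $0$, with $|d\tau/d\log R|$ sufficiently small. By the Lemma,
$$h=L_\tau H_\tau$$
is ruled on the end.

Near the outer boundary $h$ equals $H_1$. Near $\mathbb P(W)$ it equals the linear map $L_0$, and so extends across $\mathbb P(W)$. Doing this at every end gives a ruled map $h$ over $\mathbb{CP}^n$, and thus a fibration.

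The map $x\mapsto h(z_x)$ takes $K$ into its base, and equals $f$ outside the straightened balls. For $x$ in the ball around $x_0$, the plane $h(z_x)$ is the graph of $\theta_xL_t^{-1}$ over $P_{x_0}$, for some $t$. So it is $O(|x|)$-close to $P_{x_0}$, and similarly at $y_0$. Taking $\varepsilon$ small completes the approximation.

## Failure when $k\ge n-1$.

Write $V=\mathbb C\oplus\mathbb C^n$, and let $P(a,b)$ be the graph of $u\mapsto ua+\bar ub$. If $n=1$, the circles $P(0,0)$, $P(1,0)$ and $P(0,2)$ have linking numbers of both signs. So no nearby triple lies in a fibration.

Let $n\ge2$. Fix a unit vector $w\in\mathbb C^n$ and an $(n-1)$-sphere $\Sigma$ in its Hermitian complement. Let $\Delta$ be a small $n$-disk which meets the $n$-manifold $\Sigma+S^1w$ transversely at a single interior point. Put
$$K_1=\{P(a,0):a\in\partial\Delta\},\qquad K_2=\{P(a,w):a\in\Sigma\}.$$

Use the coordinates $(u/|u|,\,v/u)\in S^1\times\mathbb C^n$ for points $(u,v)$ of the sphere with $u\ne0$. The circles of $K_1$ fill the boundary of $S^1\times\Delta$. Those of $K_2$ fill the manifold
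$$\{(u,\ a+\bar u^2w):\ |u|=1,\ a\in\Sigma\},$$
which doubly covers $\Sigma+S^1w$. So these two $n$-manifolds have linking number $\pm2$ in $S^{2n+1}$. The same holds for the cycles swept out by any uniformly nearby map of $K_1\sqcup K_2$.

Suppose such a map takes values in the base $M$ of a fibration. We may assume it is smooth. On $K_1$ it lifts to $S^{2n+1}$, by taking the point of each graph over $u=1$ and normalizing. So it extends to a map of an $n$-disk into $M$. Since $n+(n-1)<2n$, this disk can be chosen to miss the image of $K_2$. The circle bundle over the disk is then a chain which bounds the first cycle and misses the second. This forces linking number $0$, a contradiction.

That settles $k=n-1$. For larger $k$, embed $K_1\sqcup K_2$ (or the three points, if $n=1$) in a $k$-manifold, and extend the map within the vector space of graphs. ∎

# PROOF OF THEOREM B

Cases 1 and 2 follow from Propositions 3 and 4.

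In case 3, identify $V$ with $\mathbb C^{n+1}$ so that all the planes $P_x$ lie in $\mathbb R^{n+1}$. Then $U_x=P_x\otimes\mathbb C$, so (A1) and (A2) hold. In $Q_x=(\mathbb R^{n+1}/P_x)\otimes\mathbb C$, the vector $\theta u$ is real and nonzero when $\theta$ and $u$ are nonzero, while $J\theta'e_1$ is purely imaginary. Proposition 2(b) gives (A3), and Proposition 3 applies. ∎

# PROOF OF THEOREM C

## The twist.

Let $M$ be a germ along $K$. By Proposition 2(a), the 2-forms on $V/P_x$ which are positive on $T_xM$ form a nonempty open convex set. They are nondegenerate, because $(T_xM)e_1=V/P_x$.

Choose such a form continuously in $x$, regard it as a form on $P_x^\perp$, and add the area form of $P_x$. This maps $K$ to the space of nondegenerate 2-forms on $V$, which is homotopy equivalent to $O(2n+2)/U(n+1)$. The homotopy class of this map is the **twist**.

The same construction applies over the whole base of a fibration, and over a path of fibrations. For a Hopf fibration it can be made to give the constant Kähler form. So the condition in Theorem C is necessary.

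## Extension of the germ.

Suppose the twist of $M$ is the class of a constant map. By Proposition 4(a) there is an adapted $J$ in the corresponding component of the space of complex structures. Proposition 3 gives a ruled map $h$, joined to the identity, whose base $M_0$ contains $K$. The germs $M_0$ and $M_1=M$ have the same twist. We deform one into the other, keeping $K$ fixed.

For $j=0,1$, choose forms $\omega_{x,j}$ on $V/P_x$ which are positive on $T_xM_j$. Choose complex structures $J_{x,j}$ **tamed** by them, meaning that $\omega(q,Jq)>0$ for $q\ne0$. The inclusion
$$O(2n)/U(n)\subset O(2n+2)/U(n+1)$$
is the fibre of a bundle over $S^{2n}$, so it is $(2n-1)$-connected. Since $k+1\le2n-1$ and the twists agree, there is a homotopy $J_{x,s}$ of complex structures on $V/P_x$ joining the two choices.

Perturb this homotopy so that
$$J_{x,s}\,\theta'u'\ne\theta u$$
for all nonzero $\theta,\theta'\in T_xK$ and nonzero $u,u'\in P_x$. This is possible by general position. After normalizing $\theta'$, $u$ and $u'$, the variables $x,s,\theta,\theta',u,u'$ make $3k+2$ parameters, while equality imposes $2n>3k+2$ conditions. Taming is an open condition, so the two ends of the homotopy remain tamed.

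By Proposition 2(b), $T_xK$ is free for each $J_{x,s}$. The forms which tame $J_{x,s}$ and are positive on $T_xK$ make up an open convex set. It is nonempty: to any taming form, add a large multiple of the real part given by Proposition 2(a). So we can join $\omega_{x,0}$ to $\omega_{x,1}$ through such forms. Proposition 2(c) then joins $T_xM_0$ to $T_xM_1$ through good $2n$-planes $E_{x,s}\supset T_xK$.

Let $f_0:\mathbb{CP}^n\to M_0$ be the diffeomorphism $z\mapsto h(z)$, and put $K'=f_0^{-1}(K)$. Choose isomorphisms $T\mathbb{CP}^n|_{K'}\to E_{x,s}$ which start at $df_0$ and agree with it on $TK'$. Using tubular neighborhoods, realize them as the derivatives of maps $f_s$ into $G$, defined near $K'$ and equal to $f_0$ on $K'$. Geodesic interpolation joins any two maps with the same 1-jet along $K'$ without changing that jet. So we can arrange that the path starts at $f_0$ and that $f_1$ parametrizes $M$ near $K$.

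Parallel transport in the tautological bundle lifts $f_s$ to maps $h_s$, with $h_0=h$, which carry each line $z$ linearly onto $f_s(z)$. Their differentials are invertible along $\hat K'$ because the planes $E_{x,s}$ are good. So they are ruled near $K'$, and their velocity vanishes on $\hat K'$.

Proposition 1 now deforms $h$ to a ruled map over $\mathbb{CP}^n$ whose base agrees with $M$ near $K$. ∎
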